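\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\OO}{\mathcal O}
\newcommand{\Omin}{\OO_{\mathrm{min}}}
\newcommand{\RR}{\mathcal R}
\newcommand{\tR}{\widetilde{\RR}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\be}{\beta}
\newcommand{\del}{\partial}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sym}{sym}

\begin{document}

\title[The star product on the minimal nilpotent orbit]
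{Closed Formula and Exact Denominators for the Equivariant Star Product
on the Minimal Nilpotent Orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\star g=\sum_p C_p(f,g)t^p$ be the equivariant graded star product on the
polynomial functions on the minimal nilpotent orbit of a complex simple Lie
algebra $\g\ne\fsl_2$. We give one closed formula for all the $C_p$, valid in
every type. We prove that $C_p$ is an algebraic bidifferential operator divided
by $3\lfloor p/2\rfloor$ explicit shifts of the Euler vector field. Unless $\g$
is symplectic, none of these factors can be cancelled.

In particular $C_2(\mu_x,\cdot)=-\frac{1}{4E'(E'+1)}D^x$, where $D^x$ is a
differential operator of order $4$. For the five exceptional algebras this was
conjectured by Astashkevich and Brylinski, and we write $D^x$ down explicitly.
We also show that, on any spherical nilpotent orbit, the coefficients of an
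equivariant graded star product become bidifferential after composition with
non-zero invariant differential operators.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A star product on a coadjoint orbit of a simple group $G$ often cannot be both
equivariant and local. If one keeps equivariance, the coefficients $C_p$ in
$f\star g=\sum C_p(f,g)t^p$ need not be bidifferential, and one would like to
know what kind of operators they are.

The basic example is the minimal nilpotent orbit $\Omin$. For $\g\neq\fsl_2$
its algebra $\RR$ of polynomial functions has exactly one equivariant graded
star product (\cite{ABC}, \cite{AB2}). Astashkevich and Brylinski \cite{AB2}
studied the operators $\La^x=C_2(\mu_x,\cdot)$, where $\mu_x$ is a momentum
function. For classical $\g$ they proved
\begin{equation}\label{eq:AB}
\La^x=-\frac{1}{4E'(E'+1)}\,D^x .
\end{equation}
Here $E'$ is a shift of the Euler vector field and the $D^x$ are the order $4$
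differential operators of \cite{AB1}. They conjectured
(\cite[Remark 8.5]{AB2}) that \eqref{eq:AB} holds for the exceptional algebras
too, with order $4$ operators still to be found. They also asked for formulas
for all the $C_p$.

In this paper we prove the conjecture and answer the question, by arguments
that do not separate classical from exceptional types. Theorem~\ref{thm:closed}
gives $C_p$ as an explicit finite sum, for all $p$ and all $\g\ne\fsl_2$.
Theorem~\ref{thm:denom} says that, with $q=\lfloor p/2\rfloor$,
\begin{equation}\label{eq:intro}
C_p(f,g)=\frac{1}{\prod_{i=1}^q(E'+i)}\;
Z_p\Bigl(\frac{1}{\prod_{i=1}^q(E'-i)}f,\ \frac{1}{\prod_{i=1}^q(E'-i)}g\Bigr),
\end{equation}
where $Z_p$ is bidifferential of total order $2p+3q$. It also says that this
denominator is the least possible one whenever $\g$ is not symplectic. (For
symplectic $\g$ the product is Moyal's, and so is local.) The conjecture follows
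from the case $p=2$ (Theorem~\ref{thm:D}). In \S\ref{sec:exc} we express the
exceptional operators $D^x$ through vector fields.

The existence of denominators has a more general cause, which we isolate in
Theorem~\ref{thm:general}. It applies to every spherical nilpotent orbit, in
line with an expectation of Brylinski \cite{Br2}. Outside $\Omin$ we do not
determine the least denominators, and we make no claim about non-spherical
orbits.

The closest earlier results are these. Brylinski \cite{Br1} proved
\eqref{eq:intro} for $\g=\fsl_n$, from the explicit quantization map of Lecomte
and Ovsienko \cite{LO}. Joung and Mkrtchyan \cite{JM} used oscillator
realizations to compute the trilinear trace form, and so the structure
constants, for the classical algebras. For $\fso_n$ our
Proposition~\ref{prop:three} is their formula (1.6), which suggested the shape
of the general answer. In the exceptional types, Fronsdal \cite{Fr} worked out
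the deformed quadratic relations. Levasseur and Stafford \cite{LS} constructed
differential operators of degree $-1$ on all highest weight varieties; on the
minimal orbits of $G_2,F_4,E_6,E_7,E_8$ these have orders $10,22,22,34,58$.
Our use of Casimir operators in \S\ref{sec:pfgen} adapts an idea from
equivariant quantization of symbols (\cite{DLO}). The link between such star
products and traces is developed in \cite{Br2} and \cite{ES}.

\section{Equivariant star products on nilpotent orbits}\label{sec:gen}

Let $G$ be simply connected with simple Lie algebra $\g$. Fix a Cartan
subalgebra $\ft$ and positive roots, with highest root $\theta$, half sum
$\rho$ and Weyl group $W$. We identify $\g^*$ with $\g$ by the invariant form
with $(\theta,\theta)=2$.

Let $\OO\ne0$ be a nilpotent orbit and let $\RR=\bigoplus_{d\ge0}\RR^d$ be the
graded Poisson algebra of polynomial functions on its closure. We put
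$\mu_x(z)=(x,z)$ and $\eta^x=\{\mu_x,\cdot\}$, so that
$\eta^x\mu_y=\mu_{[x,y]}$. The $\eta^x$ make $\mathcal U(\g)$ act by
differential operators. The Euler vector field $E$ acts on $\RR^d$ by $d$. All
differential and bidifferential operators below are algebraic. Such an operator
on a non-empty open subset of $\OO$ is determined by its values on the $\RR^d$
with $d$ large.

As in \cite{AB2}, an \emph{equivariant graded star product} is an associative
$\C[t]$-linear product $f\star g=\sum_pC_p(f,g)t^p$ on $\RR[t]$ such that
\begin{gather*}
C_0(f,g)=fg,\qquad C_1(f,g)=\tfrac12\{f,g\},\qquad C_p(f,g)=(-1)^pC_p(g,f),\\
C_p(\RR^k,\RR^l)\subseteq\RR^{k+l-p},\qquad
\mu_x\star f-f\star\mu_x=t\,\eta^xf .
\end{gather*}
We write $\circ$ for its specialization at $t=1$.

Let $\mathcal Z$ be the center of $\mathcal U(\g)$. We call a polynomial
$F(\xi)\in\mathcal Z[\xi]$ a \emph{degree relation} if $F(d)$ kills $\RR^d$ for
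every $d\ge0$. Then $F(E+j)$ is the invariant differential operator which acts
on $\RR^d$ by $F(d+j)$. We set
\[
P_q^{\pm}=\prod_{i=1}^qF(E\pm2i).
\]

\begin{thm}\label{thm:general}
Let $\star$ be an equivariant graded star product on $\RR$, let $F$ be a degree
relation, and let $q=\lfloor p/2\rfloor$. Then
$(f,g)\mapsto P^+_q\,C_p(P_q^-f,P_q^-g)$ is a $G$-invariant bidifferential
operator on $\OO$.
\end{thm}
\begin{proof} See \S\ref{sec:pfgen}. \end{proof}

The theorem has content when the $P_q^\pm$ are non-zero. This can be arranged
if $\OO$ is spherical, so that $\RR$ is multiplicity free.

\begin{prop}\label{prop:sph}
Suppose $\OO$ is spherical. Then there is a degree relation such that each
$P_q^\pm$ is diagonalizable on $\RR$ and non-zero.
\end{prop}
\begin{proof}
Write $\RR=\bigoplus_{\nu\in\Gamma}V_\nu$, where $V_\nu$ is irreducible with
highest weight $\nu$. Each $V_\nu$ is homogeneous. Since $\RR$ is a domain,
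$\Gamma$ is a monoid and the degree of $V_\nu$ is additive in $\nu$. So this
degree is $(\varpi,\nu)$ for some $\varpi$ in the real span $\mathfrak a$ of
$\Gamma$. The expression
\[
\prod_{\varpi'\in W\varpi}\bigl(\xi+(\varpi,\rho)-(\varpi',\nu+\rho)\bigr)
\]
is $W$-invariant in $\nu+\rho$. By the Harish-Chandra isomorphism it defines
$F(\xi)\in\mathcal Z[\xi]$. On $V_\nu$ the operator $F(E+j)$ is the scalar
$\prod_{\varpi'}\bigl(j+(\varpi-\varpi',\nu+\rho)\bigr)$. The factor with
$\varpi'=\varpi$ is $j$, so $F$ is a degree relation. The other factors are
non-constant on $\mathfrak a$, because $(\varpi-\varpi',\varpi)>0$. Thus
$P_q^\pm$ is invertible on $V_\nu$ for $\nu$ outside finitely many hyperplanes
of $\mathfrak a$. These do not cover $\Gamma$, which is Zariski dense in
$\mathfrak a$.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{sec:pfgen}

Choose a non-zero homogeneous $f_0\in\RR$ vanishing on
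$\overline\OO\setminus\OO$. Then $\tR=\RR[f_0^{-1}]$ is the $\mathbb Z$-graded
coordinate ring of a smooth affine open set $U\subset\OO$.

We first embed $\star$ in a local star product on $U$. This is a graded version
of a known result (\cite{Y2}). We use the theorem of Hochschild, Kostant and
Rosenberg in the following form (\cite{HKR}, \cite{Y1}): as $\tR$ is smooth,
the polydifferential cochains include quasi-isomorphically into the Hochschild
complex $C^\bullet(\tR,\tR)$. The restriction map to $C^\bullet(\RR,\tR)$ is
also a quasi-isomorphism, as $\tR$ is a localization of $\RR$.

\begin{lem}\label{lem:local}
There are bidifferential operators $M_p$ on $U$ of degree $-p$, and linear maps
$\iota_j:\RR\to\tR$ of degree $-2j$, with the following properties.
\begin{itemize}
\item[(i)] $f*g=\sum_p M_p(f,g)t^p$ is associative on $\tR[[t]]$. Moreover
$M_0(f,g)=fg$ and $M_p(f,g)=(-1)^pM_p(g,f)$.
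\item[(ii)] $\iota_0$ is the inclusion, and $\iota=\sum_j\iota_jt^{2j}$
satisfies $\iota(f\star g)=\iota f*\iota g$.
\end{itemize}
\end{lem}
\begin{proof}
Suppose the terms of order less than $p$ in $t$ have been chosen, so that
(i) and (ii) hold modulo $t^p$. Modulo $t^{p+1}$ write
\begin{align*}
\iota(f\star g)-\iota f*\iota g&=t^p\phi(f,g),\\
(f*g)*u-f*(g*u)&=t^p\psi(f,g,u).
\end{align*}
Applying $\iota$ to $(f\star g)\star u=f\star(g\star u)$ gives $\psi=\delta\phi$
on $\RR$, where $\delta$ is the Hochschild differential. So $\psi$ is a
tridifferential cocycle which is exact in $C^\bullet(\RR,\tR)$. By the
quasi-isomorphisms above, $\psi=\delta M'$ with $M'$ bidifferential. For the
same reason the cocycle $\phi-M'$ is cohomologous to a bidifferential one. Hence
$\phi=M+\delta K$, with $M$ bidifferential and $K:\RR\to\tR$ linear.

Passing to homogeneous components, we may assume $M$ and $K$ have degree $-p$.
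Changing $t$ to $-t$ shows $\phi(f,g)=(-1)^p\phi(g,f)$, while $\delta K$ is
symmetric. So we may give $M$ the parity of $\phi$, and take $K=0$ if $p$ is
odd. Now put $M_p=M$ and add $t^pK$ to $\iota$. The two errors become
$\phi-M-\delta K=0$ and $\psi-\delta M$. The latter is tridifferential and
vanishes on $\RR$, so it is zero.
\end{proof}

For $x\in\g$ put $\hat x=t^{-1}[\iota\mu_x,\cdot]_*$. By (ii) and equivariance,
this is a representation of $\g$ on $\tR[[t]]$ and $\hat x\,\iota=\iota\,\eta^x$.
By parity $\hat x$ is a series in $t^2$. Its constant term is $\eta^x$, and its
$t^{2i}$ coefficient is a differential operator of degree $-2i$. Extending the
representation to $\mathcal U(\g)$, we obtain
\begin{equation}\label{eq:Fhat}
\hat F(\xi)=\sum_{i\ge0}F_i(\xi)t^{2i},\qquad \hat F(\xi)\,\iota=\iota\,F(\xi).
\end{equation}
Here $F_i(\xi)$ is a polynomial in $\xi$ whose coefficients are differential
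operators on $U$. The differential operator $F(E)$ vanishes on $\RR$, hence on
$\tR$. So $F_0(d)$ kills $\tR^d$ for all $d\in\mathbb Z$.

\begin{lem}\label{lem:iota}
$\iota_jP_j^-$ is the restriction to $\RR$ of a differential operator on $U$.
\end{lem}
\begin{proof}
Apply \eqref{eq:Fhat}, with $\xi=d-2j$, to $f\in\RR^d$ and take the coefficient
of $t^{2j}$. Since $F_0(d-2j)$ kills $\iota_jf$, we get
\[
\iota_jF(d-2j)f=\sum_{i=1}^jF_i(d-2j)\,\iota_{j-i}f .
\]
On $\iota_{j-i}f$ the operator $E-2i$ has eigenvalue $d-2j$. Hence
$\iota_jF(E-2j)=\sum_{i=1}^jL_i\,\iota_{j-i}$, where the $L_i$ are differential
operators. Multiply on the right by $P^-_{j-1}$ and use induction on $j$.
\end{proof}

Now let $f\in\RR^k$, $g\in\RR^l$ and $r=k+l-p$. Apply
$\prod_{i=1}^q\hat F(r+2i)$ to
\[
\iota f*\iota g=\sum_st^s\,\iota\,C_s(f,g)
\]
and compare coefficients of $t^p$. By \eqref{eq:Fhat}, the right side gives
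\[
\sum_{j=0}^q\iota_j\prod_{i=1}^qF(r+2i)\;C_{p-2j}(f,g).
\]
Since $C_{p-2j}(f,g)\in\RR^{r+2j}$, only $j=0$ survives. So this equals
$P_q^+C_p(f,g)$.

The left side gives a finite sum of terms $L\,M_s(\iota_if,\iota_jg)$. Here
$i,j\le q$, and $L$ is a differential operator depending polynomially on $r$.
That dependence can be absorbed by letting $E$ act on $f$ and $g$. If we replace
$f,g$ by $P_q^-f,P_q^-g$, then every term becomes bidifferential on $U$, by
Lemma~\ref{lem:iota}.

The map in Theorem~\ref{thm:general} is $G$-invariant. So it is bidifferential
on every translate of $U$, and these operators agree on overlaps. This proves
the theorem.

\section{The operators $\La^x$ on the minimal orbit}\label{sec:La}

For the rest of the paper $\OO=\Omin$ and $\g\ne\fsl_2$, and $\star$ is the
unique equivariant graded star product (\cite[Prop.~3.1]{AB2}). Let $X,h,Y$ be
the standard triple for $\theta$, so that $(X,Y)=1$. Let
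$\g=\bigoplus_{i=-2}^2\g_i$ be the grading by $\ad h$. We set
\[
\dim\g_1=2m,\qquad c=\tfrac{m+3}{2},\qquad d'=d+\tfrac{m+1}2,\qquad
E'=E+\tfrac{m+1}2 .
\]
Then $\dim\OO=2m+2$. The space $\RR^d$ is irreducible of highest weight
$d\theta$, and is spanned by the $\mu_a^d$ with $a\in\OO$. Let $\{x_i\}$ be an
orthonormal basis of $\g$, and abbreviate $\mu_{x_i},\eta^{x_i},\La^{x_i}$ to
$\mu_i,\eta^i,\La^i$. The Casimir operator $\mathcal C=\sum_i(\eta^i)^2$ acts on
$\RR^d$ by
\[
\kappa_d=2d(d+m+1).
\]

By \cite[Prop.~4.1]{AB2}, which holds in every type,
\begin{equation}\label{eq:three}
\mu_x\star f=\mu_xf+\tfrac12\eta^xf\,t+\La^xf\,t^2,
\end{equation}
and $[\eta^x,\La^y]=\La^{[x,y]}$. Up to scaling there is just one $G$-map
$\g\otimes\RR^d\to\RR^{d-1}$. It is the contraction of $\g$ with the Cartan
component of $S^d(\g)$. So there are scalars $\la_d$, $d\ge1$, with
\begin{equation}\label{eq:lad}
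\La^x\mu_a^d=d\,\la_d\,(x,a)\,\mu_a^{d-1}\qquad(a\in\OO).
\end{equation}

Define $\be_1,\be_2$ by
\[
\be_1+\be_2=\frac m2+2,\qquad
\be_1\be_2=\frac{m(m+2)(m+3)}{2(\dim\g-m-3)} .
\]
The table shows that both are positive. Their doubles are Vogel's parameters
$\beta,\gamma$ in the normalization $\alpha=-2$ (see \cite{LM}).
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccccc}
\g&\fsl_n&\fso_n&\fsp_{2n}&G_2&F_4&E_6&E_7&E_8\\\hline
m&n-2&n-4&n-1&2&7&10&16&28\\
\be_1&1&2&\frac12&\frac53&\frac52&3&4&6\\
\be_2&\frac n2&\frac n2-2&\frac n2+1&\frac43&3&4&6&10
\end{array}
\]

\begin{prop}\label{prop:la}
For $d\ge1$ we have $\la_d=-\dfrac{(d+\be_1-1)(d+\be_2-1)}{4d'}$. The operator
$\sum_i\La^i\mu_i$ acts on $\RR^d$ by
\begin{equation}\label{eq:vd}
v_d=-\frac{(d+m+1)(d+m+2-\be_1)(d+m+2-\be_2)}{4d'} .
\end{equation}
\end{prop}
\begin{proof}
By Schur's lemma $\sum\La^i\mu_i$ is a scalar $v_d$ on $\RR^d$. By
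\eqref{eq:lad}, $\sum\mu_i\La^i$ is the scalar $d\la_d$. We find two linear
relations between them.

Left $\circ$-multiplication by $\mu_x$ is $L^x=\mu_x+\frac12\eta^x+\La^x$. Since
$\sum\mu_i^2=0$ in $\RR$, we have $\sum\mu_i\circ\mu_i=\la_1\dim\g$. So the
degree $0$ part of $\sum(L^{x_i})^2$ gives
\begin{equation}\label{eq:rel1}
d\la_d+v_d+\tfrac14\kappa_d=\la_1\dim\g .
\end{equation}
The degree $0$ part of $[L^x,L^y]=L^{[x,y]}$ is
\begin{equation}\label{eq:br}
(\mu_x\La^y+\La^x\mu_y)-(\mu_y\La^x+\La^y\mu_x)=\tfrac14\eta^{[x,y]} .
\end{equation}
If operators $A^x$ transform in the adjoint representation, then
$[\mathcal C,A^x]=2\sum_iA^{[x_i,x]}\eta^i+\kappa_1A^x$. Hence, on $\RR^d$,
\[
\sum_i\mu_{[x_i,x]}\eta^i=2d\,\mu_x,\qquad
\sum_i\La^{[x_i,x]}\eta^i=-2(d+m+1)\La^x .
\]
Put $x=x_j$ and $y=[x_i,x_j]$ in \eqref{eq:br}, multiply on the right by
$\eta^i$, and sum over $i,j$. The tensor $\sum_jx_j\otimes[x_i,x_j]$ is skew,
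so the two parentheses contribute equally. We get
\[
4dv_d-4(d+m+1)d\la_d=-\tfrac14\kappa_1\kappa_d ,
\]
that is, $v_d=(d+m+1)\bigl(\la_d-\frac{m+2}4\bigr)$. Now \eqref{eq:rel1} becomes
\[
(2d+m+1)\la_d=\la_1\dim\g-\tfrac14(d+m+1)(2d-m-2).
\]
At $d=1$ this says $\la_1=-\frac{m(m+2)}{4(\dim\g-m-3)}=-\frac{\be_1\be_2}{4c}$.
In general it says that $-4d'\la_d-d^2-\frac m2d$ does not depend on $d$. These
two facts give the formula for $\la_d$, and \eqref{eq:vd} follows.
\end{proof}

For classical $\g$ these values agree with \cite[Th.~6.3]{AB2}. The constant
$\la_1\dim\g$ is the Casimir eigenvalue for the Joseph ideal, which is known
from \cite{Jos}.

\section{Computation of $C_p$}\label{sec:main}

We write $(x)_i=x(x+1)\cdots(x+i-1)$ and
$x^{\underline i}=x(x-1)\cdots(x-i+1)$. For $a,b\in\OO$ we put
\[
\Delta_{a,b}=\mu_{[a,b]}^2+4(a,b)\mu_a\mu_b\in\RR^2 .
\]
Since the $\mu_a^k$ span $\RR^k$, the next result gives $\star$ completely.

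\begin{thm}\label{thm:closed}
Let $a,b\in\OO$ and $k,l,p\ge0$, and put $r=k+l-p$. Then
\begin{multline}\label{eq:closed}
C_p(\mu_a^k,\mu_b^l)=\frac1{2^p}\sum_{2i+j+2n=p}
\frac{(-1)^i}{4^n\,i!\,j!\,n!}\;
\frac{(r+\be_1)_i\,(r+\be_2)_i}{(r+c)_{i+n}}\\
\times k^{\underline{p-i}}\;l^{\underline{p-i}}\;
(a,b)^i\,\mu_{[a,b]}^{\,j}\,\Delta_{a,b}^n\;\mu_a^{k-p+i}\mu_b^{l-p+i}.
\end{multline}
The sum is over $i,j,n\ge0$ with $p-i\le\min(k,l)$.
\end{thm}
\begin{proof} The proof is given in \S\ref{sec:pfclosed}. \end{proof}

Fix $p$ and let $q=\lfloor p/2\rfloor$. We put
\begin{gather*}
S_q=\prod_{i=1}^q(E'-i),\qquad T_q=\prod_{i=1}^q(E'+i),\\
Z_p(f,g)=T_q\,C_p(S_qf,S_qg).
\end{gather*}
Thus $Z_p=\Phi_p(k,l)\,C_p$ on $\RR^k\times\RR^l$, where
\[
\Phi_p(k,l)=\prod_{i=1}^q(k'-i)(l'-i)(r'+i),\qquad r=k+l-p .
\]
If $\min(k,l)<q$, then $C_p$ vanishes on $\RR^k\times\RR^l$ by
\eqref{eq:closed}. Otherwise $S_q$ is invertible on $\RR^k$ and $\RR^l$, and
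$T_q$ is invertible on all of $\RR$. So $Z_p$ determines $C_p$, by
\eqref{eq:intro}.

\begin{thm}\label{thm:denom}
\textup{(i)} $Z_p$ is a $G$-invariant bidifferential operator on $\OO$ of total
order exactly $2p+3q$.

\textup{(ii)} Assume $\g$ is not symplectic. Let $\Phi(k,l)$ be a polynomial.
The bilinear map equal to $\Phi(k,l)\,C_p$ on each $\RR^k\times\RR^l$ is
bidifferential if and only if $\Phi_p$ divides $\Phi$.
\end{thm}

Here and below, $\fso_5\cong\fsp_4$ counts as symplectic.

\begin{thm}\label{thm:D}
\textup{(i)} For $x\in\g$ we have $\La^x=-\frac1{4E'(E'+1)}D^x$, where $D^x$ is
a differential operator on $\OO$. For $x\neq0$ its order is exactly $4$. For
$a\in\OO$,
\begin{equation}\label{eq:gamma}
\begin{gathered}
D^x\mu_a^d=\gamma(d)\,(x,a)\,\mu_a^{d-1},\\
\gamma(d)=d\,(d'-1)(d+\be_1-1)(d+\be_2-1).
\end{gathered}
\end{equation}

\textup{(ii)} Assume $\g$ is not symplectic. Every $G$-linear map from $\g$ to
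the differential operators of degree $-1$ on $\OO$ has the form
$x\mapsto D^x\phi(E)$ with $\phi$ a polynomial. In particular $4$ is the least
order of a non-zero such map, and in order $4$ the map is unique up to scaling.
\end{thm}

Theorems \ref{thm:denom} and \ref{thm:D} are proved together in
\S\ref{sec:pfdenom}. For exceptional $\g$, Theorem~\ref{thm:D}(i) is the
conjecture of \cite{AB2}.

\section{Proof of Theorem \ref{thm:closed}}\label{sec:pfclosed}

Let $\Tr:\RR\to\RR^0=\C$ be the projection. It is $G$-invariant and the $\mu_x$
generate $(\RR,\circ)$, so $\Tr$ is a trace for $\circ$. Inside $\Tr$ we write
$x$ for $\mu_x$ and omit the sign $\circ$. Exponentials are formal power series
for this product.

If $a\in\OO$, then $(a,a)=0$. So \eqref{eq:three} and \eqref{eq:lad} show that
the $k$th $\circ$-power of $\mu_a$ is $\mu_a^k$. Put
\[
N_r=\la_1\cdots\la_r=\Bigl(-\frac14\Bigr)^r\frac{(\be_1)_r(\be_2)_r}{(c)_r}\ne0 .
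\]
For $a,z\in\OO$ we have
$\Tr(\mu_a^r\circ\mu_z^r)=(\La^a)^r\mu_z^r=r!\,N_r(a,z)^r$. Different $\RR^d$
are orthogonal under $\Tr(f\circ g)$, by invariance. Hence
\begin{equation}\label{eq:two}
\Tr(f\,e^z)=N_r\,f(z)\qquad(f\in\RR^r,\ z\in\OO).
\end{equation}
So it is enough to compute the trace of a product of three exponentials.

\begin{prop}\label{prop:three}
For $a,b,z\in\OO$ put $\sigma=(a,b)+(a,z)+(b,z)+\frac12([a,b],z)$. Then
\begin{equation}\label{eq:tri}
\Tr(e^ae^be^z)=\sum_{M,n\ge0}\frac{N_{M+2n}}{M!\,n!\,(c+M+2n)_n}\;
\sigma^M\Bigl(\frac{\Delta_{a,b}(z)}{16}\Bigr)^n .
\end{equation}
\end{prop}

Let us see that this implies the theorem. By \eqref{eq:two}, the part of the
left side of degree $(k,l,r)$ in $(a,b,z)$ is
$\frac{N_r}{k!\,l!}C_p(\mu_a^k,\mu_b^l)(z)$, where $p=k+l-r$. On the right,
expand $\sigma^M/M!$ into the terms
\[
\frac{(a,b)^i\,([a,b],z)^j\,(a,z)^u\,(b,z)^w}{2^j\,i!\,j!\,u!\,w!},
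\qquad i+j+u+w=M.
\]
Such a term, times $\Delta_{a,b}(z)^n$, has degree $(k,l,r)$ exactly when
$2i+j+2n=p$, $u=k-p+i$ and $w=l-p+i$. Then $M+2n=r+i$. Finally
\[
\frac{N_{r+i}}{N_r\,(c+r+i)_n}=\Bigl(-\frac14\Bigr)^i
\frac{(r+\be_1)_i(r+\be_2)_i}{(r+c)_{i+n}},
\]
and \eqref{eq:closed} follows.

We now prove Proposition~\ref{prop:three}. Until the last paragraph of this
section, $\g$ is not symplectic. Then some long simple root has inner product
$1$ with $\theta$. So there is a subalgebra $\fs=\fsl_3$, generated by long root
vectors, in which $X=E_{13}$ and $Y=E_{31}$. On $\fs$ our form is $\tr(xy)$. The
nilpotent matrices of rank one make up an orbit $\OO_\fs\subset\OO$. The next
lemma is a form of the fact that three generic extremal elements generate
$\fsl_3$ (\cite{CSUW}).

\begin{lem}\label{lem:dense}
$G\cdot(\OO_\fs\times\OO_\fs\times\OO_\fs)$ is dense in
$\OO\times\OO\times\OO$.
\end{lem}
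\begin{proof}
The big cell $\C^*\exp\ad(\g_{-1}+\g_{-2})X$ is dense in $\OO$, and
$\exp\ad(\g_{-1}+\g_{-2})$ fixes $Y$. So a generic triple is conjugate to one
with $a\in\C^*Y$, $b\in\C^*X$ and $z\in\C^*\exp\ad(v+v')X$. Here
$v'\in\g_{-2}=\C Y$ and $v\in\g_{-1}$ is generic. The centralizer $G_0$ of $h$
preserves $\C X$ and $\C Y$. The element $v_0=E_{21}+E_{32}\in\g_{-1}$ lies in
an $\fsl_2$-triple with neutral element $2h$. Hence $[\g_0,v_0]=\g_{-1}$, and
$G_0v_0$ is dense in $\g_{-1}$. So we may take $v=v_0$, and then $z\in\OO_\fs$.
\end{proof}

Each homogeneous part of \eqref{eq:tri} is an identity between invariant
polynomials. So we may assume $a,b,z\in\OO_\fs$.

Consider the invariant formal series $\chi(u)=\Tr(e^u)$ on $\g$. For $u\in\fs$
let $e_1=\tr\exp(u)$ and $e_2=\tr\exp(-u)$, computed with $3\times3$ matrices.
Put
\[
\sigma=\tfrac12(e_1+e_2)-3=\tfrac12\tr u^2+\cdots,\qquad
\tau=\tfrac12(e_1-e_2)=\tfrac16\tr u^3+\cdots .
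\]
The restriction of $\chi$ to $\fs$ is $SL_3$-invariant. So it is a power series
$\sum A_{M,N}\sigma^M\tau^N$.

By the Campbell--Hausdorff formula, $\Tr(e^ae^be^z)=\chi(u)$, where
$\exp u=(1+a)(1+b)(1+z)$ in $SL_3$. For matrices of rank one we have
$\tr(abz)\tr(zba)=(a,b)(a,z)(b,z)$. Also $\tr(abz)-\tr(zba)=([a,b],z)$. It
follows that, at this $u$, the function $\sigma$ takes the value given in
Proposition~\ref{prop:three}, and
\[
4\tau^2=\bigl(\tr(abz)+\tr(zba)\bigr)^2=\Delta_{a,b}(z).
\]
Letting $z=0$ and using \eqref{eq:two}, we get
\begin{equation}\label{eq:init}
A_{M,0}=N_M/M!\,.
\end{equation}
The other coefficients come from a differential equation.

\begin{lem}\label{lem:pde}
The restriction of $\chi$ to $\fs$ satisfies
\begin{equation}\label{eq:pde}
\sigma\chi_{\sigma\tau}+\tfrac32\tau\chi_{\tau\tau}-\tfrac12\tau\chi_{\sigma\sigma}
+(c+\tfrac12)\chi_\tau=0 .
\end{equation}
\end{lem}
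\begin{proof}
Choose root vectors with $(X_\alpha,X_{-\alpha})=1$, so that
$[X_\alpha,X_{-\alpha}]=\alpha$. For $z\in\OO$ we have $(\ad z)^2y=-2(z,y)z$.
Therefore $\sum_i\mu_{[x,x_i]}\mu_{[y,x_i]}=2\mu_x\mu_y$ in $\RR$. For
$x,y\in\ft$ this reads
\[
2\mu_x\mu_y+\sum_\alpha\alpha(x)\alpha(y)\,\mu_{X_\alpha}\mu_{X_{-\alpha}}=0 ,
\]
with the sum over all roots. If we replace the products by $\circ$-products,
the bracket terms of $\alpha$ and $-\alpha$ cancel. By \eqref{eq:three} the
left side then becomes a constant $2K(x,y)$, where $K=(m+3)\la_1$.

Multiply this relation by $e^u$, $u\in\ft$, and take the trace. The trace
property gives
\[
\Tr(X_\alpha X_{-\alpha}e^u)=e^{\alpha(u)}\Tr(X_{-\alpha}X_\alpha e^u),
\]
and the difference of these two traces is $\del_\alpha\chi$. So their sum is
$\coth(\alpha/2)\,\del_\alpha\chi$. We obtain, on $\ft$,
\begin{equation}\label{eq:radial}
\del_x\del_y\chi+\tfrac12\sum_{\alpha>0}\alpha(x)\alpha(y)
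\coth(\alpha/2)\,\del_\alpha\chi=K\,(x,y)\,\chi .
\end{equation}
(Systems of this shape are studied in \cite{CHL}.)

Now take $u,x,y$ in $\ft_\fs=\ft\cap\fs$. The roots which vanish on $\ft_\fs$ do
not occur in the sum, so the restricted equation makes sense in the field of
fractions of $\C[[\ft_\fs]]$. Let $\epsilon_1,\epsilon_2,\epsilon_3\in\ft_\fs$
be the weights of $\C^3$. A root of $\g$ outside $\fs$ pairs to $0$ or $\pm1$
with each root of $\fs$, since those are long. So it restricts to $0$ or to some
$\pm\epsilon_j$. By symmetry the six weights $\pm\epsilon_j$ occur equally
often. Counting the roots in $\g_1$ shows that each occurs $m-1$ times. The sum
of the roots restricting to $\epsilon_j$ is thus $(m-1)\epsilon_j+\zeta$ with
$\zeta\perp\ft_\fs$. The Weyl group of $\fs$ fixes $\ft_\fs^\perp$, so $\zeta$
does not depend on $j$.

Write $w_j=e^{\epsilon_j(u)}$, $w=w_1$ and
$\del_{ij}=\del_{\epsilon_i-\epsilon_j}$. For $x=\epsilon_1-\epsilon_2$ and
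$y=\epsilon_1-\epsilon_3$, equation \eqref{eq:radial} is
\begin{multline}\label{eq:radial2}
\del_{12}\del_{13}\chi+\frac{w_1+w_2}{w_1-w_2}\del_{12}\chi
+\frac{w_1+w_3}{w_1-w_3}\del_{13}\chi
-\frac12\,\frac{w_2+w_3}{w_2-w_3}\del_{23}\chi\\
+\frac12\,\frac{w+1}{w-1}\bigl((m-1)\del_{\epsilon_1}\chi+\del_\zeta\chi\bigr)=K\chi .
\end{multline}
Let subscripts $1,2$ on $\chi$ denote derivatives in $e_1,e_2$. Let
$\pi(s)=\prod_j(s-w_j)=s^3-e_1s^2+e_2s-1$, and let $\dot\pi$ be its derivative.
Using $w_1w_2w_3=1$ we find
\begin{align*}
\del_{ij}\chi&=(w_i-w_j)(\chi_1+w_k\chi_2),\qquad\{i,j,k\}=\{1,2,3\},\\
\del_{12}\del_{13}\chi&=\dot\pi(w)\bigl(\chi_{11}+(e_1-w)\chi_{12}+w^{-1}\chi_{22}\bigr)
+w\chi_1+w^{-1}\chi_2,\\
\del_{\epsilon_1}\chi&=w\chi_1-w^{-1}\chi_2-\tfrac13(e_1\chi_1-e_2\chi_2).
\end{align*}
So the first order terms in the top line of \eqref{eq:radial2} add up to
$\frac12(5w+e_1)\chi_1+\frac12(5w^{-1}+e_2)\chi_2$. For the bottom line, note
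that
\[
\frac{w+1}{w-1}(w\chi_1-w^{-1}\chi_2)
=(w+1)\chi_1+(w^{-1}+1)\chi_2+\frac{w+1}{w-1}(\chi_1-\chi_2).
\]
Since $\frac52+\frac{m-1}2=c+\frac12$, equation \eqref{eq:radial2} takes the
form
\begin{multline*}
\dot\pi(w)\bigl(\chi_{11}+(e_1-w)\chi_{12}+w^{-1}\chi_{22}\bigr)
+(c+\tfrac12)(w\chi_1+w^{-1}\chi_2)\\
=\phi_0+\frac{w+1}{w-1}\,\phi_1 .
\end{multline*}
Here $\phi_0$ and $\phi_1$ are built from $e_1,e_2,\chi,\chi_1,\chi_2$ and
$\del_\zeta\chi$. So the same equation, with the same $\phi_0$ and $\phi_1$,
holds for $w=w_2$ and $w=w_3$.

Multiply the three equations by $(w-1)/\dot\pi(w)$ and add them. The sum
$\sum_jw_j^n/\dot\pi(w_j)$ equals $1,0,0,1$ for $n=-1,0,1,2$. Hence $\phi_0$ and
$\phi_1$ drop out, and we are left with
\[
(e_1-3)\chi_{11}+2(e_2-e_1)\chi_{12}-(e_2-3)\chi_{22}+(c+\tfrac12)(\chi_1-\chi_2)=0 .
\]
In the variables $\sigma,\tau$ this is \eqref{eq:pde}.
\end{proof}

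The coefficient of $\sigma^M\tau^{N-1}$ in \eqref{eq:pde} gives
\[
N(2M+3N+2c-2)\,A_{M,N}=(M+1)(M+2)\,A_{M+2,N-2}\qquad(N\ge1),
\]
with $A_{M,-1}=0$. So $A_{M,N}=0$ for odd $N$. By \eqref{eq:init} and induction,
\[
A_{M,2n}=\frac{N_{M+2n}}{4^n\,M!\,n!\,(c+M+2n)_n}.
\]
This is \eqref{eq:tri}.

Finally let $\g=\fsp_{2n}$. The elements of $\OO$ are the squares of non-zero
vectors in $\C^{2n}$. An invariant of three vectors is a polynomial in their
symplectic products, so it is determined by its values on triples in one
symplectic plane. Thus we may take $a,b,z$ in the $\fsl_2$ spanned by $X,h,Y$.
There $\Delta_{a,b}(z)=0$, and $\chi$ is a power series in $\tr\exp(u)-2$, which
equals $\sigma$ at $\exp u=(1+a)(1+b)(1+z)$. Letting $z=0$ identifies this
series as $\sum N_M\sigma^M/M!$. So \eqref{eq:tri} holds in this case too.

\section{Proof of Theorems \ref{thm:denom} and \ref{thm:D}}\label{sec:pfdenom}

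The polynomial $F(\xi)=2\xi(\xi+m+1)-\mathcal C$ is a degree relation, and
\[
F(E+2i)=8i\,(E'+i)\qquad(i\in\mathbb Z).
\]
So $P_q^+$ and $P_q^-$ are non-zero multiples of $T_q$ and $S_q$. By
Theorem~\ref{thm:general}, $Z_p$ is bidifferential. Since
$\La^x(E'-1)=E'\La^x$, we have
\[
D^x:=-4E'(E'+1)\La^x=-\frac8{m+1}\,Z_2(\mu_x,\cdot).
\]
Thus $D^x$ is a differential operator. Formula \eqref{eq:gamma} follows from
Proposition~\ref{prop:la}.

To find the orders we test on powers of momentum functions. Let $D$ be a
differential operator of order $N$, with principal symbol $\sym D$. Then
$\mu_a^{-k}\mu_b^{-l}D(\mu_a^k\mu_b^l)$ is a polynomial in $k,l$ of degree at
most $N$. Its part of degree $N$ is
\begin{equation}\label{eq:symb}
(\sym D)(k\,d\log\mu_a+l\,d\log\mu_b).
\end{equation}

\begin{lem}\label{lem:order}
The order of a non-zero differential operator $D$ on $\OO$ is the degree in $k$
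of $\mu_a^{-k}D\mu_a^k$, for generic $a\in\OO$. The total order of a non-zero
bidifferential operator $B$ is the total degree in $k,l$ of
$\mu_a^{-k}\mu_b^{-l}B(\mu_a^k,\mu_b^l)$, for generic $a,b\in\OO$.
\end{lem}
\begin{proof}
The leading coefficients are values of the principal symbol. So it suffices to
show that $a\mapsto d\mu_a(z)$ is a dominant map $\OO\to T_z^*\OO$ for each
$z\in\OO$. We may take $z=Y$. The differential of the map at $a=X$ is the
pairing of $T_X\OO=\C h+\g_1+\g_2$ with $T_Y\OO=\C h+\g_{-1}+\g_{-2}$. This
pairing is perfect.
\end{proof}

Since $\gamma$ has degree $4$, we get Theorem~\ref{thm:D}(i). The term
$(i,j,n)$ of \eqref{eq:closed}, multiplied by $\Phi_p$, is a polynomial in $k,l$
of degree $3q+2p-i-n$. The largest degree occurs only for $i=n=0$, and that term
is non-zero when $[a,b]\ne0$. This gives Theorem~\ref{thm:denom}(i).

From here on $\g$ is not symplectic. We fix $a=E_{12}$ and $b=E_{23}$ in $\fs$.
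Then $(a,b)=0$, and $[a,b]=E_{13}$ commutes with $a$ and $b$.

\begin{lem}\label{lem:prim}
For $\epsilon,n\ge0$, the operator $(\eta^a)^\epsilon(D^a)^n$ has no right
factor $E+\mathrm{const}$ on any non-empty open subset of $\OO$.
\end{lem}
\begin{proof}
Let $k,l\ge2$. The coefficient of $t^2$ in
$\mu_a^{k+1}\star\mu_b^l=\mu_a\star(\mu_a^k\star\mu_b^l)$ gives
\[
\La^a(\mu_a^k\mu_b^l)=C_2(\mu_a^{k+1},\mu_b^l)-\mu_aC_2(\mu_a^k,\mu_b^l)
-\tfrac14\eta^a\{\mu_a^k,\mu_b^l\}.
\]
Put $e=(k+l-1)'=k+l-2+c$. By \eqref{eq:closed},
\[
C_2(\mu_a^k,\mu_b^l)=\Bigl(\frac18+\frac1{16e}\Bigr)k(k-1)l(l-1)\,
\mu_{[a,b]}^2\mu_a^{k-2}\mu_b^{l-2}.
\]
Also $\eta^a\{\mu_a^k,\mu_b^l\}=kl(l-1)\mu_{[a,b]}^2\mu_a^{k-1}\mu_b^{l-2}$.
This cancels the terms coming from $\frac18$, and so
\[
\La^a(\mu_a^k\mu_b^l)=\frac{kl(l-1)}{16}\Bigl(\frac{k+1}{e+1}-\frac{k-1}{e}\Bigr)
\mu_{[a,b]}^2\mu_a^{k-1}\mu_b^{l-2}.
\]
Multiplying by $-4e(e+1)$, we find
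\[
D^a(\mu_a^k\mu_b^l)=-\tfrac14\,kl(l-1)(k+2l+m)\,
\mu_{[a,b]}^2\mu_a^{k-1}\mu_b^{l-2}.
\]
Now consider the $1$-form $\omega=d\log\mu_b-d\log\mu_a$. By \eqref{eq:symb},
\[
(\sym D^a)(\omega)=\frac{\mu_{[a,b]}^2}{4\mu_a\mu_b^2},\qquad
(\sym\eta^a)(\omega)=\frac{\mu_{[a,b]}}{\mu_b},\qquad(\sym E)(\omega)=0 .
\]
Principal symbols multiply, so the lemma follows.
\end{proof}

The big cell $U=(\mu_Y\ne0)$ is the product of $\C^*$ with an affine space, and
$E$ is the invariant vector field on $\C^*$. So the differential operators on
$U$ form a free $\C[E]$-module, under composition on the right. In the same way
the bidifferential operators form a free $\C[k,l]$-module, where $k$ and $l$ act
as $E$ on the first and second argument.

We prove Theorem~\ref{thm:denom}(ii). The ``if'' part follows from (i).
Conversely, suppose $B=\Phi C_p$ is bidifferential. Then $\Phi Z_p=\Phi_pB$. The
$3q$ linear factors of $\Phi_p$ are pairwise non-proportional. So if $\Phi_p$
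does not divide $\Phi$, then one of them divides $Z_p$ in our free module. Since
$Z_p(f,g)=(-1)^pZ_p(g,f)$, we may assume that this factor involves $l$. Then the
differential operator $Z_p(\mu_a^{p-q},\cdot)$ has a right factor
$E+\mathrm{const}$.

On the other hand,
$\mu_a^{p-q}\star g=(\mu_a+\frac t2\eta^a+t^2\La^a)^{p-q}g$, and $\eta^a$
commutes with $\La^a$. So $C_p(\mu_a^{p-q},\cdot)$ is a non-zero multiple of
$(\eta^a)^{p-2q}(\La^a)^q$. On $\RR^l$, for $l\ge q$,
\[
(D^a)^q=(-4)^q\prod_{i=1}^q(l'-i)(l'-i+1)\cdot(\La^a)^q .
\]
The product over $i$ is a non-zero constant multiple of $\Phi_p(p-q,l)$. Hence
$Z_p(\mu_a^{p-q},\cdot)$ is a non-zero multiple of $(\eta^a)^{p-2q}(D^a)^q$.
This contradicts Lemma~\ref{lem:prim}.

It remains to prove Theorem~\ref{thm:D}(ii). Let $x\mapsto\widetilde D^x$ be
such a map. As in \eqref{eq:lad}, we have
$\widetilde D^x\mu_z^d=\tilde\gamma(d)(x,z)\mu_z^{d-1}$ for $z\in\OO$. Here
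$\tilde\gamma$ is a polynomial, because $\widetilde D^x$ is differential. So
$\widetilde D^x\gamma(E)=D^x\tilde\gamma(E)$. By Lemma~\ref{lem:prim}, no linear
polynomial in $E$ divides $D^a$ in our free $\C[E]$-module. Therefore $\gamma$
divides $\tilde\gamma$, and $\widetilde D^x=D^x\phi(E)$ with
$\phi=\tilde\gamma/\gamma$. Both theorems are now proved.

\section{The exceptional Lie algebras}\label{sec:exc}

Let $\g$ be one of $G_2,F_4,E_6,E_7,E_8$. The table in \S\ref{sec:La} shows
$\be_1=\frac{m+8}6$ and $\be_2=\frac{m+2}3$. Let
$\Omega=\sum_i\ad x_i\otimes\eta^i$ act on $\g\otimes\RR$; it is a matrix of
vector fields. Consider the matrix of differential operators
\[
\Pi=(\Omega-2E)(\Omega-E+1)\bigl(\Omega+\tfrac{m+8}3\bigr)(\Omega+E+m+2).
\]
Its entries $\Pi_{x,y}$, bilinear in $x,y\in\g$, are defined by
$\Pi(y\otimes f)=\sum_ix_i\otimes\Pi_{x_i,y}f$.

\begin{prop}\label{prop:explicit}
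For all $x,y\in\g$ we have
\[
24\,\mu_xD^y=\Pi_{x,y}+\frac{m-1}3\,(2E+m+2)\,\eta^x\eta^y .
\]
\end{prop}
\begin{proof}
It suffices to check this on $\RR^d$ for $d\ge2$. By \cite{PRV}, the
multiplicity of the highest weight $d\theta+\nu$ in $\g\otimes\RR^d$ is at most
the multiplicity of $\nu$ as a highest weight of the $\g_0$-module $\g$. On such
a constituent $\Omega$ acts by
$d(\theta,\nu)+\frac12\bigl((\nu,\nu+2\rho)-\kappa_1\bigr)$.

Here $\g_{\pm1}$ are irreducible, and $\g_0=\C h\oplus\mathfrak m$ with
$\mathfrak m$ of type $A_1,C_3,A_5,D_6,E_7$ respectively. So
$\nu$ is one of $\theta$, $\theta-\alpha$, $\nu_{\mathfrak m}$, $-\alpha$, $0$,
$-\theta$. In this list $\alpha$ is the simple root not orthogonal to $\theta$,
and $\nu_{\mathfrak m}$ is the highest root of $\mathfrak m$. In the five cases
$\frac12(\nu_{\mathfrak m},\nu_{\mathfrak m}+2\rho)=\frac23,4,6,10,18$. The six
eigenvalues of $\Omega$ are therefore
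\[
2d,\quad d-1,\quad-\tfrac{m+8}3,\quad-(d+m+2),\quad-(m+2),\quad-2(d+m+1).
\]
So $\Pi$ kills all constituents except one copy of $\RR^d$ and one copy of
$\RR^{d-1}$. The projections onto these two have entries
$\eta^x\eta^y/\kappa_d$ and $\mu_x\La^y/v_{d-1}$.

On the copy of $\RR^d$, the operator $\Pi$ is the scalar
$-\frac{m-1}3(2d+m+2)\kappa_d$. On the copy of $\RR^{d-1}$ it is
\[
12(2d+m+1)(d+m)(d+m+1-\be_1)(d+m+1-\be_2).
\]
By \eqref{eq:vd} this equals $-96\,d'(d'-1)\,v_{d-1}$. Since
$D^y=-4d'(d'-1)\La^y$ on $\RR^d$, the formula follows.
\end{proof}

We end with the inner product of \cite[\S9]{AB2}, whose norms were computed
there from the formulas for classical $\g$. Let $\vartheta$ be the conjugation
of $\g$ with respect to a compact form, chosen so that $\vartheta Y=-X$. Let
$f\mapsto\bar f$ be the antilinear automorphism of $\RR$ with
$\overline{\mu_x}=\mu_{\vartheta x}$.

\begin{cor}
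The form $(f|g)=\Tr(f\circ\bar g)$ is hermitian and positive definite, and
\[
(\mu_Y^d|\mu_Y^d)=\frac{d!\,(\be_1)_d(\be_2)_d}{4^d\,(c)_d}.
\]
Its reproducing kernel on $\OO\times\OO$ is
${}_1F_2\bigl(c;\be_1,\be_2;-4(z,\vartheta w)\bigr)$.
\end{cor}
\begin{proof}
By \eqref{eq:two}, $(\mu_Y^d|\mu_Y^d)=(-1)^dd!\,N_d$, which is the stated
positive number. The $\RR^d$ are orthogonal, and they are irreducible under the
compact form, which preserves $(\cdot|\cdot)$. This gives the first assertion.
By invariance, the kernel of $\RR^d$ is a multiple of $(-(z,\vartheta w))^d$.
Taking $w=X$ shows that the multiple is $1/(\mu_Y^d|\mu_Y^d)$. Now sum over $d$.
\end{proof}

\end{document}
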